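# Optimal continuous-variable tomography of states with arbitrarily high amplitudes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Homodyne tomography of a Schrödinger cat becomes harder as the cat grows, because its coherence is visible in a shrinking range of local oscillator phases. We prove that this cost is unavoidable when the measurement settings are fixed in advance, and that one round of feedback removes it. Consider a state of a fixed number $m$ of modes whose Husimi function is concentrated in $K$ unknown regions of radius $s$. We reconstruct it with trace-norm error $\varepsilon$ from $O(K^4s^{6m}/\varepsilon^2)$ heterodyne and homodyne measurements, however far apart the regions lie. The number of arithmetic operations is also independent of the amplitude. No adaptive strategy of single-copy Gaussian measurements improves the number of copies by more than a constant factor. We also determine the optimal orders for mode-by-mode detection and for detection without feedback.

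## Introduction

Bosonic quantum technology relies on states that occupy little of phase space but extend far across it, such as superpositions of distant coherent states. General guarantees for quantum state tomography (QST) do not exploit this structure. They are stated in terms of a photon-number cutoff or an energy bound [1–4]. For example, the homodyne guarantee of Ref. [1] scales as $n^{13/3}\log n$ with the cutoff $n$, which exceeds $|\alpha|^{26/3}$ for a cat of amplitude $\alpha$.

Fedotova, Kuznetsov, Tiunov, Ulanov and Lvovsky [5] proposed to identify the occupied regions from the data and to fit the density matrix there with a neural network. They reconstructed simulated cats up to $\alpha=40$, where $2\cdot10^4$ samples gave a fidelity of $0.87$. Their method has no error guarantee, and both its grid and its data set must grow with the amplitude. They traced the demand for data to the narrowing of the phase intervals that contain interference fringes.

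Adaptivity has helped in related problems. Shen *et al.* [6] first locate the components of a cat and then measure their coherences. They use photon counting and assess the scheme through condition numbers. D'Ariano and Paris [7] adapt the processing of homodyne data, but not the phases. For Gaussian states of energy $E$, adaptive Gaussian measurements reduce the energy dependence of the cost from at least $E$ [8] to $\log\log E$ [9], which is optimal [10]. We know of no amplitude-independent guarantee for the tomography of general localized states with Gaussian measurements.

In this paper, we give such a guarantee and prove that it is optimal. We keep the idea of Ref. [5] of reconstructing only in the occupied regions, and we also use those regions to steer the detector. For each copy we pick two of them at random and measure a quadrature in which they overlap. Analyzing this rule for every arrangement of the regions, including overlapping and collinear ones, gives a cost that depends only on their number and size.

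## Concept

We write a phase-space point as $z=(z_1,\dots,z_m)$ with $z_i=(x_i,p_i)$, and set $[\hat X_i,\hat P_i]=i$. The coherent states are $|z\rangle=W(z)|0\rangle$, where $W(z)=\exp[i\sum_i(p_i\hat X_i-x_i\hat P_i)]$. For one mode, $|z|=\sqrt2|\alpha|$. Heterodyne detection samples the Husimi distribution

$$Q(E)=\int_E\langle z|\rho|z\rangle\,d\mu(z),\qquad d\mu=\frac{d^{2m}z}{(2\pi)^m}.$$

We call $\rho$ **$(K,s,\delta)$-localized** if some union of $K$ balls of radius $s$ has $Q$-probability at least $1-\delta$. The centres are unknown and need not be separated. The state may be pure or mixed.

Homodyne detection at phases $\theta\in[0,\pi)^m$ measures $\hat X_i\cos\theta_i+\hat P_i\sin\theta_i$ in each mode. Its outcome $x\in\mathbb R^m$ has density $p(x|\theta)$. We write $e_\vartheta=(\cos\vartheta,\sin\vartheta)$.

The protocol has three steps.

**1. Survey.** Divide phase space into cubes of side $s$ and heterodyne $\lceil 9^mK/\delta\rceil$ copies. Keep the cubes $\Omega_1,\dots,\Omega_L$ that contain an outcome. Let $c_j$ be their centres and $\Omega$ their union, and put $A=\mu(\Omega)$.

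**2. Aimed homodyne detection.** If $m\ge2$, install one Haar-random passive interferometer. From then on, all states and points are expressed in its output modes. Put $r=s\sqrt m$ and

$$g(t)=\frac1{1+t^2/r^2},\qquad \ell(v)=\sqrt{r^2+|v|^2}.$$

For $v\in\mathbb R^2$, the function

$$q_v(\vartheta)=\frac{\ell(v)}{\pi r}\,g(v\cdot e_\vartheta) \tag{1}$$

is a probability density on $[0,\pi)$, since $\int_0^\pi(1+t^2\cos^2\vartheta)^{-1}d\vartheta=\pi/\sqrt{1+t^2}$. It peaks at the phase $\vartheta_\perp$ perpendicular to $v$. It can be sampled as $\vartheta_\perp+\arctan[(r/\ell(v))\tan\phi]$ modulo $\pi$, with $\phi$ uniform.

For each of $N$ copies, choose $j,l\in\{1,\dots,L\}$ uniformly and aim every mode at the corresponding component of $c_j-c_l$. The phases then have density

$$q(\theta)=\frac1{L^2}\sum_{j,l}q_{jl}(\theta),\qquad q_{jl}(\theta)=\prod_{i=1}^m q_{(c_j-c_l)_i}(\theta_i). \tag{2}$$

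**3. Reconstruction.** Estimate $\langle z|\rho|w\rangle$ by

$$Y(z,w)=\frac1N\sum_{t=1}^N\frac{f_{zw}(x^{(t)},\theta^{(t)})}{q(\theta^{(t)})}, \tag{3}$$

where $f_{zw}$ is the sampling function given in Appendix B. Draw independent uniform points $z^1,\dots,z^M,w^1,\dots,w^M$ in $\Omega$, with $M$ of order $(1+A)^2/\varepsilon^2$, and form

$$\hat\rho_0=\frac{A^2}{M^2}\sum_{a,b=1}^M Y(z^a,w^b)\,|z^a\rangle\langle w^b|. \tag{4}$$

The output $\hat\rho$ is the normalized positive part of $(\hat\rho_0+\hat\rho_0^\dagger)/2$. It is a physical state, specified by a finite matrix.

## Results

We compare this protocol with all strategies that apply one Gaussian measurement to each copy. Up to classical post-processing, such a measurement is a passive interferometer followed, in each mode, by projection onto the eigenvectors of $\hat X_i+i\kappa_i\hat P_i$ with $0\le\kappa_i\le1$. This follows from the Williamson and Bloch–Messiah decompositions [11]. The value $\kappa_i=0$ gives homodyne detection and $\kappa_i=1$ gives heterodyne detection.

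A measurement is *local* if its interferometer contains only phase shifters. A strategy is *adaptive* if its settings may depend on the outcomes from earlier copies.

**Theorem.** *For each $m$ there are constants $\varepsilon_0,c_0,C_0>0$ with the following property. Let*

$$K\ge2,\qquad 0<\varepsilon\le\varepsilon_0,\qquad 0<\delta\le c_0\varepsilon^2,\qquad s^2\ge\max\{16m,\ 8\ln(3/\delta)\}.$$

*Consider the least number of copies from which every $(K,s,\delta)$-localized state can be reconstructed with $\|\hat\rho-\rho\|_1\le\varepsilon$, with probability at least $2/3$. Up to factors depending only on $m$, this number is given by Table I.*

**Table I.** Optimal numbers of copies. Each entry is both an upper and a lower bound.

| | Single-copy measurements | Centres of the balls | Copies |
|---|---|---|---|
| (a) | adaptive Gaussian | anywhere | $K^4s^{6m}/\varepsilon^2$ |
| (b) | adaptive local Gaussian, $m\ge2$ | anywhere | $K^5s^{6m}/\varepsilon^2$ |
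| (c) | non-adaptive Gaussian, local or not | within distance $R$ of the origin, $R\ge C_0Ks$ | $K^3s^{5m}R^m/\varepsilon^2$ |
| (d) | adaptive, unrestricted | anywhere | $K^3s^{6m}/\varepsilon^2$ |

Our protocol attains row (a). Omitting the interferometer attains row (b). Omitting it and using uniform phases attains row (c). In all three cases the number of arithmetic operations and evaluations of elementary and error functions is polynomial in $K$, $s$ and $1/\varepsilon$, and also in $R$ for row (c). Row (d) is a benchmark that rests on known finite-dimensional tomography. It shows that restricting to Gaussian measurements costs a factor of order $K$.

The upper bounds need only $s\ge1$. The lower bounds in rows (a) and (b) hold even if the centres are known. For one mode, the lower bound in row (a) already holds at amplitudes of order $K^2s$.

**Homodyne detection alone.** The survey can instead use $O(K^2\ln K/\varepsilon^4)$ homodyne measurements with predetermined settings (Appendix A). Amplitude independence therefore requires only the detector used in Ref. [5]. The extra term leaves rows (a)–(c) unchanged whenever $\varepsilon^2\ge \ln K/(K^2s^{6m})$. A simpler homodyne survey attains the optimal dependence on $s$, $R$ and $\varepsilon$ for every fixed $K$.

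**Cat states.** Let $\rho$ be supported on the span of $K$ coherent states $|u_j\rangle$ whose Gram matrix has smallest eigenvalue $\lambda>0$. Then $\rho\le\lambda^{-1}\sum_j|u_j\rangle\langle u_j|$. Each coherent state has Husimi mass at most $2^me^{-s^2/4}$ beyond distance $s$, so we may take $s^2=4\ln[2^mK/(\lambda\delta)]$. Row (a) shows that

$$O\!\left(\frac{K^4}{\varepsilon^2}\ln^{3m}\frac K{\lambda\varepsilon}\right)$$

copies suffice. The two- and three-headed cats of Ref. [5] have $\lambda\ge1/2$ for $|\alpha|\ge1$. They can thus be reconstructed from $O(\varepsilon^{-2}\ln^3(1/\varepsilon))$ homodyne samples at every such amplitude.

Without feedback, even partially coherent two-headed cats of unknown orientation need $\Omega(|\alpha|/\varepsilon^2)$ copies (Appendix F). The growing demand for data observed in Ref. [5] therefore cannot be removed by a better reconstruction algorithm alone.

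## Conclusion

We have determined the optimal cost of QST of localized states with Gaussian measurements. With fixed settings it grows as the $m$-th power of the amplitude. With two rounds of measurement it does not depend on the amplitude, and further rounds give only a constant gain. This is consistent with the $\log\log E$ bound of Ref. [10], whose hard states are strongly squeezed and hence poorly localized.

The results assume ideal detection. The peaks of Eq. (1) have width of order $s/R$ at amplitude $R$, and the phase must be controlled accordingly. An efficiency $\eta<1$ multiplies the coherence of a cat by $e^{-2(1-\eta)|\alpha|^2}$, so no method can correct for a fixed loss at amplitude-independent cost. Our constants are not optimized, and we report no numerical tests. The lower bounds use mixed states. The optimal costs for pure states, and with feedback during the detection of a single copy, are not determined here.

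## Appendix

Below, $\lesssim$ hides constants that depend only on $m$. The trace, Hilbert–Schmidt and operator norms are $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|$.

Sections A–D prove the upper bounds. There we set $\delta=c_0\varepsilon^2$, which can only enlarge the class of states. Markov's and Hoeffding's inequalities are used a bounded number of times, with constants chosen so that the failure probabilities sum to less than $1/3$. Sections E and F prove the lower bounds.

We use one standard fact, which holds because $Q$ is the Wigner function smoothed by vacuum noise.

**(M)** Adding independent Gaussian noise of variance $1/2$ to each homodyne outcome $x_i$ gives the distribution of $u_\theta:=(u_i\cdot e_{\theta_i})_{i\le m}$, with $u$ drawn from $Q$.

### A. Locating the state

Suppose that a distribution on a countable set gives mass at least $1-\delta$ to a set of at most $K'$ elements, with masses $w_c$. Draw $N_0=\lceil K'/\delta\rceil$ samples. The expected number of distinct elements seen is at most $K'+N_0\delta\le3K'$. The expected unseen mass is at most

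$$\delta+\sum_c w_c(1-w_c)^{N_0}\le\delta+K'/N_0\le2\delta .$$

A ball of radius $s$ meets at most $9^m$ cubes. Taking $K'=9^mK$ and applying Markov's inequality, we find that the survey gives

$$L\lesssim K,\qquad Q(\Omega^c)\lesssim\delta,\qquad A\lesssim Ks^{2m}. \tag{5}$$

We abort if $L$ exceeds this bound. For row (c) we also discard the cubes that miss the ball of radius $R+s$ about the origin. This loses mass at most $\delta$.

To obtain Eq. (5) by homodyne detection, first measure all positions on $O(K/\delta)$ copies and all momenta on as many others. By (M) and the argument above, this yields $O(K)$ intervals of length $s$ for each of the $2m$ coordinates, missing mass $O(\delta)$. Their products are $O(K^{2m})$ candidate cubes, which miss mass $O(\delta)$ in total. For fixed $K$ we can stop here.

For general $K$ we prune the candidates. Fix a smooth function $0\le\chi\le1$ on $\mathbb R^2$ that equals 1 on $[-\frac12,\frac12]^2$ and is supported in $(-\frac32,\frac32)^2$. Fourier inversion in polar coordinates gives

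$$\chi(u)=\frac1\pi\int_0^\pi\varphi(u\cdot e_\vartheta,\vartheta)\,d\vartheta$$

with $\varphi$ bounded. Take homodyne outcomes $x$ at uniform phases, with the noise of (M) added. For a cube centred at $c$, the product $\prod_i\varphi\big((x_i-c_i\cdot e_{\theta_i})/s,\theta_i\big)$ is a bounded unbiased estimator of

$$w_c=\int\prod_i\chi\big((u_i-c_i)/s\big)\,Q(du).$$

By Hoeffding's inequality, $O(K^2\ln K/\delta^2)$ samples estimate $w_c$ within $t=\delta/K$ for all candidates. Keep those whose estimate is at least $2t$.

Let $S$ be the set of cubes that meet the $K$ balls. Over the cubes neither in $S$ nor touching it, $\sum w_c\le9^m\delta$. Every kept cube has $w_c\ge t$, so $O(K)$ cubes are kept in all. Every dropped candidate in $S$ has mass at most $w_c\le3t$, so the lost mass is $O(\delta)$. This proves Eq. (5).

### B. The sampling function

We use the pattern-function method [12, 13]; sampling functions for cat states appear in Ref. [14]. For one mode, the Weyl expansion of $\rho$ in polar coordinates gives

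$$\langle z|\rho|w\rangle=\int_0^\pi d\theta\int dx\;p(x|\theta)f_{zw}(x,\theta),\qquad f_{zw}=\frac1{2\pi}\int|t|\,e^{-itx}\langle z|e^{it\hat X_\theta}|w\rangle\,dt,$$

where $\hat X_\theta=\hat X\cos\theta+\hat P\sin\theta$. For $m$ modes, $f_{zw}$ is the product of these functions. Hence the estimate (3) is unbiased.

Let $(a,b)$ and $(a',b')$ be the coordinates of $z$ and $w$ in the frame $(e_\theta,e_{\theta+\pi/2})$. A Gaussian integral gives

$$f_{zw}=\frac{e^{i(ab'-a'b)/2}}{2\pi}\,e^{-(a-a')^2/4}\;h_{b-b'}\!\Big(x-\frac{a+a'}2\Big),\qquad h_\beta(y)=\int|t|\,e^{-(t-\beta)^2/4-ity}\,dt. \tag{6}$$

Splitting the integral at $t=0$ expresses $h_\beta$ through the complex error function. The function $|t|e^{-(t-\beta)^2/4}$ has integral $\lesssim1+|\beta|$, and its second derivative is a measure of total variation $\lesssim1+|\beta|$. Therefore

$$|h_\beta(y)|\lesssim\frac{1+|\beta|}{1+y^2}. \tag{7}$$

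Now let $z$ and $w$ range over discs of radius $r\ge1$ centred at $c$ and $c'$. We claim that

$$\iint|f_{zw}(x,\theta)|^2\,dz\,dw\lesssim r^3\,q_{c-c'}(\theta)\,\ell(c-c')\,\min\{g(x-c\cdot e_\theta),\,g(x-c'\cdot e_\theta)\}. \tag{8}$$

Put $d=(c-c')\cdot e_\theta$, $y=x-(c+c')\cdot e_\theta/2$ and $\ell=\ell(c-c')$. Since $1+|b-b'|\le4\ell$, the integrals over $b$ and $b'$ contribute $O(r^2\ell^2)$.

The remaining variables are $t_1=a-a'$, which lies within $2r$ of $d$, and $t_2=x-(a+a')/2$, which lies within $r$ of $y$. On these ranges, $1\le9g(d)(1+t_1^2)$ and $1\le9g(y)(1+t_2^2)$. It follows that

$$\int_{|t_1-d|\le2r}e^{-t_1^2/2}\,dt_1\lesssim g(d)^2,\qquad\int_{|t_2-y|\le r}\frac{dt_2}{(1+t_2^2)^2}\lesssim g(y).$$

By Eqs. (6) and (7), the left side of Eq. (8) is $\lesssim r^2\ell^2g(d)^2g(y)$. The claim follows from $\ell\,g(d)=\pi r\,q_{c-c'}(\theta)$ and $g(d)g(y)\le2g(y\pm d/2)$.

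### C. Variance of the estimate

Condition on the survey and the interferometer. Let $F_{jl}(x,\theta)=\iint_{\Omega_j\times\Omega_l}|f_{zw}|^2\,d\mu\,d\mu$. Since the copies are independent,

$$\mathbb E\iint_{\Omega^2}\big|Y(z,w)-\langle z|\rho|w\rangle\big|^2d\mu\,d\mu\le\frac VN,\qquad V=\int d\theta\int dx\;p(x|\theta)\frac{\sum_{j,l}F_{jl}}{q(\theta)}. \tag{9}$$

Each cube, even after rotation, lies in a product of $m$ discs of radius $r$. Applying Eq. (8) in every mode gives $F_{jl}\lesssim r^{3m}q_{jl}G_{jl}$, where

$$G_{jl}(x,\theta)=\prod_i\ell\big((c_j-c_l)_i\big)\min\{g(x_i-c_{j,i}\cdot e_{\theta_i}),\,g(x_i-c_{l,i}\cdot e_{\theta_i})\}.$$

**Row (a).** Put $G=\max_{j,l}G_{jl}$. By Eq. (2),

$$\frac{\sum_{j,l}F_{jl}}q\lesssim L^2r^{3m}\,G(x,\theta). \tag{10}$$

Since $r\ge1$, we have $g(t+y)\ge g(t)/[2(1+y^2)]$. If $y$ is Gaussian with variance $1/2$, Jensen's inequality gives $\mathbb E\,[2(1+y^2)]^{-1}\ge1/3$. By (M), therefore,

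$$\int p(x|\theta)\,G(x,\theta)\,dx\le3^m\int G(u_\theta,\theta)\,Q(du). \tag{11}$$

This step lets us integrate over the phases at a fixed point $u$, which replaces $L^2$ pairs of cubes by $L$ single cubes. Put $v_j=c_j-u$. If $|v_j|\ge|v_l|$, then $\ell((c_j-c_l)_i)\le2\ell(v_j)$, where $\ell(v_j)$ uses the norm of $\mathbb R^{2m}$. Bounding each pair by its member farther from $u$ gives

$$G(u_\theta,\theta)\le\sum_j[2\ell(v_j)]^m\prod_i g(v_{j,i}\cdot e_{\theta_i}).$$

The normalization of Eq. (1) now yields

$$\int G(u_\theta,\theta)\,d\theta\le(2\pi r)^m\sum_j\prod_i\frac{\ell(v_j)}{\ell(v_{j,i})}. \tag{12}$$

For $m=1$, or for $v_j=0$, the product equals 1. Otherwise it is at most $\prod_it_i^{-1/2}$, where $t_i=|v_{j,i}|^2/|v_j|^2$. The interferometer rotates $u$ and $c_j$ together and makes the direction of $v_j$ uniform. Hence $(t_i)$ is uniform on the simplex, and

$$\mathbb E\prod_it_i^{-1/2}=\frac{\Gamma(m)\,\pi^{m/2}}{\Gamma(m/2)}.$$

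Equations (10)–(12) and Markov's inequality over the interferometer give $V\lesssim L^3r^{4m}$.

**Row (b).** In each mode, one of the two arguments in the minimum has modulus at least $|(c_j-c_l)_i\cdot e_{\theta_i}|/2$. Since $g(t/2)\le4g(t)$, we get $G_{jl}\le(4\pi r)^mq_{jl}$. Also $q\ge q_{jl}/L^2$. Thus $F_{jl}/q\lesssim L^2r^{4m}q_{jl}$, and summing over pairs gives $V\lesssim L^4r^{4m}$.

**Row (c).** Here $q=\pi^{-m}$ and $G_{jl}\lesssim R^m$, so $V\lesssim L^2r^{3m}R^m$.

### D. Reconstruction error

Let $T=\int_\Omega|z\rangle\langle z|\,d\mu$ be the localization operator of $\Omega$ [15]. It satisfies $0\le T\le1$ and $\operatorname{Tr}T=A$. Consequently,

$$\|\rho-T\rho T\|_1\le2\|(1-T)\sqrt\rho\|_2\le2\sqrt{Q(\Omega^c)}\lesssim\sqrt\delta. \tag{13}$$

Let $\Gamma_1$ have rows $\sqrt{A/M}\,\langle z^a|$ and let $\Gamma_2$ have rows $\sqrt{A/M}\,\langle w^b|$. The operators $T_i=\Gamma_i^\dagger\Gamma_i$ have mean $T$, and $\mathbb E\|T_i-T\|_2^2\le A^2/M$. By Markov's inequality and the choice of $M$, we have $\|T_i\|\le2$ and

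$$\|T_1\rho T_2-T\rho T\|_1\lesssim A/\sqrt M. \tag{14}$$

Next, $\hat\rho_0-T_1\rho T_2=\Gamma_1^\dagger E\,\Gamma_2$, where $E_{ab}=(A/M)[Y(z^a,w^b)-\langle z^a|\rho|w^b\rangle]$. Averaging over the points and using Eq. (9) gives $\mathbb E\|E\|_2^2\le V/N$. By Hölder's and Markov's inequalities,

$$\|\hat\rho_0-T_1\rho T_2\|_1\le\|\Gamma_1\|_2\|E\|_2\|\Gamma_2\|\lesssim\sqrt{AV/N}. \tag{15}$$

Taking the Hermitian part $H$ of $\hat\rho_0$ does not increase the error. The negative part of $H$ has trace at most $\|H-\rho\|_1$, so removing it at most doubles the error. Normalization at most doubles it again.

Choose $c_0$ small and the constant in $M$ large. Equations (13)–(15) then give $\|\hat\rho-\rho\|_1\le\varepsilon$ once $N$ is a large enough multiple of $AV/\varepsilon^2$. Inserting Eq. (5) and the three bounds on $V$ proves the upper bounds in rows (a)–(c). The heterodyne survey is of lower order. Evaluating Eq. (4), and diagonalizing it with the known Gram matrix of the $2M$ coherent states, takes $O(N(M^2+L^2)+M^3)$ operations.

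For row (d), let $P$ project onto the eigenvalues of $T$ that are at least $1/2$. Its rank is at most $2A$, and $1-P\le2(1-T)$. Projecting onto its range therefore succeeds with probability $1-O(\delta)$ and changes the state by $O(\sqrt\delta)$. Single-copy tomography in dimension $d$ needs $O(d^3/\varepsilon^2)$ copies [16], which gives the stated bound.

### E. Information carried by one copy

We follow the reduction from Fisher information to trace-norm error of Keskin *et al.* [17], which combines the prior of Ref. [18] with the inequality of Ref. [19]. The family of states and the overlap bounds are specific to our problem.

**The states.** Let $\mathcal F_n$ be the span of the Fock states with fewer than $n$ photons in each mode, and take $n=\lfloor s^2/(16m)\rfloor$. Choose two groups of centres, $a_1,\dots,a_k$ and $b_1,\dots,b_k$, and put $D=kn^m$.

Let the $D$ columns of $J_1$ be the Fock basis of $\mathcal F_n$ displaced to the points $a_j$. Define $J_2$ likewise with the points $b_j$. Put $J=(J_1,J_2)$ and $\sigma_i=J_iJ_i^\dagger/D$. We require

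$$\|J^\dagger J-1\|\le1/4. \tag{16}$$

Let $\sigma_0$ be a further state, equal to $(\sigma_1+\sigma_2)/2$ unless specified otherwise. For real $D\times D$ matrices $B$ with $\|B\|\le1/2$, define

$$\tilde\rho_B=\sigma_0+\sigma_1+\sigma_2+\frac{J_1BJ_2^\dagger+J_2B^{\mathsf T}J_1^\dagger}D,\qquad Z_B=\operatorname{Tr}\tilde\rho_B,\qquad\rho_B=\frac{\tilde\rho_B}{Z_B}.$$

The operator $\tilde\rho_B$ lies between $1/2$ and $3/2$ times $\sigma_0+\sigma_1+\sigma_2$, and $2\le Z_B\le4$.

Each $\sigma_i$ will be a mixture of displaced Fock states with at most $n$ photons per mode, with at most $K$ centres in total. Under the Husimi distribution of such a Fock state, $|z|^2/2$ is Gamma distributed with shape at most $m(n+1)$. Chernoff's bound limits its mass beyond distance $s$ to $2^{m(n+1)}e^{-s^2/4}\le e^{-s^2/8}$. Hence every $\rho_B$ is $(K,s,\delta)$-localized.

Put $\Delta=B-B'$. Equation (16) gives

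$$\|\tilde\rho_B-\tilde\rho_{B'}\|_1\ge\frac{3\|\Delta\|_1}{2D},\qquad|Z_B-Z_{B'}|\le\frac{\|\Delta\|_1}{2D}.$$

Since $\tilde\rho_B-\tilde\rho_{B'}=Z_B(\rho_B-\rho_{B'})+(Z_B-Z_{B'})\rho_{B'}$, it follows that

$$\|B-B'\|_1\le4D\,\|\rho_B-\rho_{B'}\|_1. \tag{17}$$

**Fisher information.** Refining a measurement cannot lose information, so we may assume rank-one elements $|y\rangle\langle y|\,dy$. Put $p_i(y)=\langle y|\sigma_i|y\rangle$ and define the overlap

$$\omega=\int\frac{p_1p_2}{p_0+p_1+p_2}\,dy\le\int\min(p_1,p_2)\,dy\le1. \tag{18}$$

The function $\tilde p=\langle y|\tilde\rho_B|y\rangle$ satisfies $|\nabla_B\tilde p|^2\le4p_1p_2$. The score of the outcome is $\nabla_B\ln\tilde p$ minus its mean. The trace of the Fisher matrix is therefore at most

$$\int\frac{|\nabla_B\tilde p|^2}{Z_B\,\tilde p}\,dy\le4\omega.$$

Scores from successive copies have conditional mean zero, so these traces add even under adaptivity. Suppose that, for every $B$, the expected average of $\omega$ over the $N$ settings is at most $\bar\omega$. Then the whole record has Fisher trace at most $4N\bar\omega$.

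**The prior.** Put $\tau=512e^4\varepsilon$, which is at most $1/2$ for small $\varepsilon_0$, and $\nu=\tau/(4\sqrt D)$. Draw $B$ with independent $\mathcal N(0,\nu^2)$ entries, conditioned on $\|B\|\le\tau$. Before conditioning, $\mathbb E\|B\|\le2\nu\sqrt D$ [20], so the condition has probability at least $1/2$.

A Gaussian conditioned on a convex set obeys the logarithmic Sobolev inequality $\operatorname{Ent}(f)\le\frac{\nu^2}2\mathbb E[|\nabla f|^2/f]$ [21]. Applying it to the likelihood of each record and integrating over records bounds the mutual information between $B$ and the record:

$$I\le2\nu^2N\bar\omega=\frac{\tau^2N\bar\omega}{8D}. \tag{19}$$

Let $v_1$ and $v_\infty$ be the volumes of the unit balls of the trace and operator norms. Santaló's inequality states that the volume product of a symmetric convex body and its polar is largest for the Euclidean ball [22]. It gives $v_1v_\infty\le(2\pi e/D^2)^{D^2}$.

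The Gaussian density is at most $(2\pi\nu^2)^{-D^2/2}$, so $\tau^{D^2}v_\infty(2\pi\nu^2)^{-D^2/2}\ge1/2$. Any trace-norm ball of radius $t$ thus has prior probability at most

$$2\,t^{D^2}v_1(2\pi\nu^2)^{-D^2/2}\le4\Big(\frac{16et}{D\tau}\Big)^{D^2}.$$

By Eq. (17), the matrices $B$ for which a given output is accurate lie in a ball of radius $t=8D\varepsilon$. Their prior probability is at most $e^{-3D^2}$. For success probability $2/3$, Fano's inequality requires $I\ge\frac23\cdot3D^2-\ln2\ge D^2$. Comparing with Eq. (19), we obtain

$$N\gtrsim\frac{D^3}{\bar\omega\,\varepsilon^2}=\frac{k^3n^{3m}}{\bar\omega\,\varepsilon^2}. \tag{20}$$

### F. Configurations with small overlap

Any quadrature maps $\mathcal F_n$ into $\mathcal F_{n+1}$ with norm $\lesssim\sqrt n$. In states supported on $\mathcal F_n$, its moments of any fixed order $j$ are therefore $O(n^{j/2})$. This has two consequences.

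First, take unit vectors $\phi,\psi\in\mathcal F_n$ and split the spectrum of the quadrature along $z$ at $|z|/2$. The Cauchy–Schwarz inequality and the fourth moment give $|\langle\phi|W(z)|\psi\rangle|\lesssim n/|z|^2$. Summing the block norms along a row, we get

$$\|J^\dagger J-1\|\lesssim n\max_c\sum_{c'\ne c}|c-c'|^{-2}, \tag{21}$$

where $c$ and $c'$ run over the $2k$ centres. So Eq. (16) holds for any distinct centres after a large dilation. Equation (20) with $k=\lfloor K/2\rfloor$ and $\bar\omega=1$ proves row (d).

Second, in a Gaussian measurement let $x\in\mathbb R^m$ collect the real parts of the measured eigenvalues. These are $m$ commuting quadratures with added Gaussian noise of variances $\kappa_i/2$. For the maximally mixed state of $\mathcal F_n$ displaced to $c$,

$$x=\Pi c+\xi,\qquad\mathbb E|\xi|^j=O(n^{j/2}). \tag{22}$$

Here the $m\times2m$ matrix $\Pi$ has orthonormal rows, and the law of $\xi$ does not depend on $c$.

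**Row (a).** Take $k=\lfloor K/2\rfloor$. The minimum of two sums of nonnegative terms is at most the sum of the pairwise minima. Equations (18) and (22) and Chebyshev's inequality thus give

$$\omega\lesssim\frac1k\sum_{j,l}\min\Big\{1,\frac n{|\Pi(a_j-b_l)|^2}\Big\}. \tag{23}$$

Choose the centres so that every forest on them with at most $m+1$ edges has linearly independent edge vectors. This holds generically, because the edge vectors of a forest can be assigned freely and $m+1\le2m$.

The kernel of $\Pi$ has dimension $m$. The bipartite graph of pairs with $\Pi(a_j-b_l)=0$ therefore has a spanning forest with at most $m$ edges. It has at most $m$ non-isolated vertices on each side, and so at most $m^2$ edges.

The matrices $\Pi$ form a compact set, and there are finitely many sets of $m^2+1$ pairs. Hence there is $\gamma>0$ such that, for every $\Pi$, all but at most $m^2$ pairs have $|\Pi(a_j-b_l)|\ge\gamma$. After a large dilation, Eq. (23) gives $\omega\lesssim1/k$ for every Gaussian measurement. Equation (20) proves row (a).

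For one mode there is an explicit choice. Let $h$ be a large constant times $s$, and take

$$a_j=(-k^2h,\,-jh),\qquad b_l=(k^2h,\,lkh),\qquad0\le j,l<k.$$

Equation (21) gives Eq. (16). The differences $b_l-a_j$ are the points $(2k^2h,th)$ with $t=0,\dots,k^2-1$. If $|\sin\theta|\ge1/\sqrt2$, their projections on $e_\theta$ form an arithmetic progression with step at least $h/\sqrt2$. Otherwise all the projections exceed $k^2h/\sqrt2$ in modulus. In both cases the sum in Eq. (23) is bounded by a constant.

**Row (b).** For $K=2$, the bound follows from row (a). Otherwise take $k=\lfloor(K-1)/2\rfloor$ and nonzero, pairwise non-parallel vectors $v_1,\dots,v_k\in\mathbb R^2$. Set

$$a_j=(v_j,0,0,\dots),\qquad b_j=(0,v_j,0,\dots).$$

Let $P_n$ project onto the first $n$ Fock states of one mode. Take $\sigma_0$ to be the product of $P_{n+1}/(n+1)$ in modes 1 and 2 and of $P_n/n$ in the other modes. This component at the origin masks the interference between the two groups.

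For a local measurement, let $\phi_i$ and $\psi_i$ be the outcome densities of $P_n/n$ and $P_{n+1}/(n+1)$ in mode $i$. Let $\bar\phi_i$ be the density of $P_n/n$ displaced by a uniformly chosen $v_j$. All three $p_i$ factorize over the modes, so

$$\omega\le\int\frac{p_1p_2}{p_0}=\prod_{i=1,2}\int\bar\phi_i\,\frac{\phi_i}{\psi_i}. \tag{24}$$

In the rotated frame of one mode, put $O=\hat X-i\kappa\hat P$. It maps the range of $P_n$ into that of $P_{n+1}$ with norm at most $\sqrt{2n}$. Also, $\langle y|$ is a left eigenvector of $O$ whose eigenvalue has real part $x$. Thus

$$x^2\langle y|P_n|y\rangle\le\langle y|OP_nO^\dagger|y\rangle\le2n\langle y|P_{n+1}|y\rangle.$$

Together with $P_n\le P_{n+1}$, this gives $\phi_i/\psi_i\le6/(1+x^2/n)$. By Eq. (22), each factor in Eq. (24) is at most

$$\frac6k\sum_j\mathbb E\,\frac1{1+(v_j\cdot e_\theta+\xi)^2/n}.$$

Since the $v_j$ are non-parallel, there is $\gamma>0$ such that for every $\theta$ at most one of them has $|v_j\cdot e_\theta|<\gamma$. After a large dilation, Chebyshev's inequality makes the sum at most 2 for all settings. Hence $\omega\lesssim1/k^2$, and Eq. (20) proves row (b).

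**Row (c).** Take $k=\lfloor K/2\rfloor$ and a unit vector $v\in\mathbb R^{2m}$, and set

$$a_j=-b_j=\frac R2\Big(1+\frac jk\Big)v,\qquad1\le j\le k.$$

These points are collinear with spacing at least $R/K\ge C_0s$, so Eq. (21) gives Eq. (16) for large $C_0$.

The sign of $x\cdot\Pi v$ identifies the group unless $|\xi|\ge R|\Pi v|/2$. Therefore $\omega\le2\Pr(|\xi|\ge R|\Pi v|/2)$.

Now draw $v$ uniformly. The settings are non-adaptive, so $v$ is independent of $\Pi$ and $\xi$. The variable $|\Pi v|^2$ has the $\mathrm{Beta}(m/2,m/2)$ law, which gives $\Pr(|\Pi v|\le t)\lesssim t^m$. It follows that

$$\mathbb E_v\,\omega\lesssim\frac{\mathbb E|\xi|^m}{R^m}\lesssim\Big(\frac{\sqrt n}R\Big)^m.$$

For any schedule of settings, random or not, some $v$ therefore has $\bar\omega\lesssim(\sqrt n/R)^m$. Equation (20) proves row (c) and completes the proof of the theorem.

The derivation of Eq. (20) holds for every $n\ge1$. With $m=k=n=1$ and $R=\sqrt2|\alpha|$, the last family consists of partially coherent cats on $|\pm\alpha\rangle$. This gives the bound $\Omega(|\alpha|/\varepsilon^2)$ quoted in the Results, for all $|\alpha|$ above a constant.
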